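# Melting and Prethermalization of the $\mathbb Z_2$ State in the Ordered Phase of the PXP Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and experimental studies of the PXP model in a magnetic field $m$ have concluded that the $\mathbb Z_2$ state thermalizes only near the Ising critical point, because in the ordered phase it overlaps strongly with the ground state. In this letter, we prove three results that revise this picture for long chains. First, for every $m\ge0$, the weight of the $\mathbb Z_2$ state on the low-energy states obeys an explicit exponential bound, which becomes sharp at large $m$. Second, at large $m$ we obtain the relaxation curve of the Néel order, uniformly in the system size. On the infinite chain the order melts at the rate $(20-9\ln3)/(4\pi m^3)$, and the plateau due to the ground state is a finite-size effect. Third, the uniform magnetization differs from its thermal value by $1/(8m^4)$, to leading order, for exponentially long times.

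---

An isolated many-body system is expected to relax locally to a Gibbs state [1]. Tests of this expectation usually compare a time-averaged observable with its thermal value in a small system. Such a test can mislead when the system is shorter than the distance between excitations, so it is important to have results that hold at all sizes.

A prominent example is the PXP model of Rydberg atoms [2,3],

$$H=\sum_{i=1}^L\left(P_{i-1}\sigma^x_iP_{i+1}-m\sigma_i^z\right).\tag{1}$$

The atoms form a ring of even length $L$, $P_i=|g\rangle\langle g|_i$, $\sigma^z_i=1-2P_i$, and two neighbors cannot both be in the excited state $|e\rangle$. The model has many-body scars at $m=0$ and orders antiferromagnetically above $m_c\approx0.655$ [4]. We start from $|\mathbb Z_2\rangle=|gege\cdots\rangle$, which has zero energy, and write

$$\langle\sigma_i^z(t)\rangle=(-1)^iM(t)+\sigma_u(t).\tag{2}$$

The Gibbs state of zero energy has $M=0$ and a uniform magnetization $\sigma^z_{\rm th}$.

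Yao, Pan, Liu and Zhai [5] found by exact diagonalization that the time average of Eq. (2) agrees with $\sigma^z_{\rm th}$ near $m_c$ and departs from it for $m>m_c$. They attributed the departure to the overlap with the symmetry-breaking ground state. An experiment with seven spins supported this picture [6], and later work mapped out more general quenches with up to 61 atoms [7,8]. To our knowledge, no controlled result on this relaxation exists for the infinite chain.

In the Ising chain, order is known to relax through moving domain walls. This semiclassical picture is due to Sachdev and Young [9]. Rieger and Iglói applied it to quenches of finite chains [10], and it agrees with the free-fermion solution [11]. It has also been used as an approximation for interacting models [12]. Here we derive such a law from Eq. (1) itself, including the interaction between walls, and we determine the violation of thermalization that survives at large $L$. Below, $C$ and $c$ are positive constants independent of $m$ and $L$.

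***Weight of the Low-Energy States.*** Let $E_0$ be the ground-state energy, and let $\Omega(\Delta)$ be the total weight of $|\mathbb Z_2\rangle$ on eigenstates with $E\le E_0+\Delta$. For all $m\ge0$, $L\ge4$ and $\beta>0$,

$$\Omega(\Delta)\le e^{\beta\Delta}(1+r^2)^{-L/2},\qquad r=\frac1{m+\omega\coth\beta\omega},\quad\omega=\sqrt{1+m^2}.\tag{3}$$

For any window $\Delta=o(L)$, this gives

$$\limsup_{L\to\infty}\Omega^{1/L}\le\sqrt{(1+m/\omega)/2}.$$

At $m_c$ the right side is about $0.88$. Removing the ground states and the low-energy critical states from $|\mathbb Z_2\rangle$ therefore changes Eq. (2) by an exponentially small amount at all times. Exponential smallness is expected from general concentration bounds [13]. Equation (3) supplies an explicit rate, which is shown below to be sharp at large $m$.

To prove it, conjugate by $\prod_i\sigma_i^z$, so that $\psi=e^{-\beta H}|\mathbb Z_2\rangle$ has nonnegative components. Fix a site $i$. For a configuration $\eta$ with $i$ excited, let $\eta^i$ be $\eta$ with that excitation removed, and put $Y(\eta)=\psi(\eta^i)-r\psi(\eta)$.

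Every flip away from $i$ that is allowed in $\eta$ is also allowed in $\eta^i$, and the extra flips of $\eta^i$ contribute nonnegative terms. Since $\partial_\beta r=1-2mr-r^2$, we obtain

$$\partial_\beta Y(\eta)\ge\Big[m\sum_j\sigma^z_j(\eta)-2m-r\Big]Y(\eta)+\sum_{\eta'}Y(\eta'),$$

where $\eta'$ runs over the allowed flips of $\eta$ away from $i$. The off-diagonal coefficients are nonnegative and $Y\ge0$ at $\beta=0$. Hence $Y\ge0$ for all $\beta$.

Removing all possible subsets of the $L/2$ excitations now gives $\|\psi\|^2\ge(1+r^2)^{L/2}\psi(\mathbb Z_2)^2$. The decreasing function $Z(\beta)=\langle\mathbb Z_2|e^{-\beta(H-E_0)}|\mathbb Z_2\rangle$ thus obeys

$$Z(\beta)\ge Z(2\beta)\ge(1+r^2)^{L/2}Z(\beta)^2 .$$

Together with $\Omega(\Delta)\le e^{\beta\Delta}Z(\beta)$, this proves Eq. (3).

***Domain Walls at Large Field.*** Call the bond $(i,i+1)$ a wall at position $i$ if both atoms are in $|g\rangle$. The number of walls is $D=-\sum_i\sigma^z_i$. Define

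$$b_i=P_{i-1}|g\rangle\langle e|_iP_{i+1},\qquad B=\sum_ib_i,\qquad\epsilon=\frac1{2m}.$$

Then $H=mD+B+B^\dagger$ and $[D,B]=2B$.

We use a Schrieffer–Wolff transformation of the kind that underlies rigorous prethermalization theory [14]. There is an anti-Hermitian $S=\sum_{j\le N}\epsilon^jS_j$, with $S_1=B-B^\dagger$ and $S_2=0$, such that

$$\tilde H=e^SHe^{-S}=E_*+(m+\epsilon/2)D+\epsilon K+\epsilon^3W+R,\tag{4}$$

$$K=\sum_i(P_{i-1}P_iP_{i+1}-J_i),\qquad J_i=b^\dagger_{i+1}b_i+{\rm h.c.}$$

Here $E_*/L=-\epsilon/2+O(\epsilon^3)$ is a number, $K$ and $W$ commute with $D$, and

$$\pm K,\ \pm W,\ \pm\partial_\epsilon W\le CD,\qquad\|\partial_mS\|\le C\epsilon^2L.\tag{5}$$

Derivatives are taken at fixed $N$. We need two truncations:

- For $N=6$, $\|R\|\le C\epsilon^6L$.
- For $N=\lfloor c_0m\rfloor$, with $c_0$ small and $L$ large, the norms of $R$, $\partial_mR$ and $[D,R]$ are at most $Le^{-cm}$.

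The operator $K$ moves a wall by two sites with amplitude $-1$ and assigns energy $1$ to each pair of adjacent walls. It is a constrained XXZ chain of the type solved by Alcaraz and Bariev [15]. The term $\epsilon^3W$ is of order one per wall over the times $t\sim m^3$ of interest, so it must be controlled as well.

To construct $S$, expand $e^S\epsilon He^{-S}$. At order $\epsilon^j$ it equals $[S_j,D/2]+Y_j$, where $Y_j$ is a combination of nested commutators of $j$ factors $B$, $B^\dagger$, fixed by the lower orders. Each commutator changes $D/2$ by an integer. We choose $S_j$ to cancel those for which this integer is nonzero. Only even orders survive, and the second order is $[B,B^\dagger]=K+(D-L)/2$.

The denominators are nonzero integers. The sums of absolute coefficients in $S_j$ and $Y_j$ are therefore majorized by the analytic solution $y(\epsilon)$ of $y=2\epsilon e^y+e^y-1-y$, and are at most $C^j$. Counting overlapping supports shows that $S_j$ and $Y_j$ have local densities of range $O(j)$ and norm at most $C^jj!$.

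For complex $|\epsilon|\le c_0/N$, it follows that $\|{\rm ad}_S^k(\epsilon H)\|\le CL\,k!\,(CN|\epsilon|)^k$. A further commutator with $D$ costs a factor $CN(k+1)$. Thus $\epsilon\tilde H$ and $[D,\epsilon\tilde H]$ are analytic and bounded by $CNL$ in this disc. Cauchy's estimates give the bounds on $R$.

Finally, a surviving local density conserves the wall number, so it acts as a scalar when its neighborhood contains no wall. Averaging it with its translate makes this scalar the same for both Néel patterns. We move these scalars into $E_*$. Each remaining density is bounded by its norm times the number of nearby walls, and summing over $j\le N$ gives Eq. (5).

***Melting of the Néel Order.*** Define a probability measure on $0<k<\pi$ by

$$d\mu(k)=\frac8\pi\,\frac{\sin^2k}{5+4\cos k}\,dk.\tag{6}$$

Our main result is that, for every fixed $\tau$ and as $m\to\infty$,

$$\boxed{M(t)=\exp\left[-\frac1{4m^2}\int d\mu(k)\ {\rm dist}\Big(\frac{4t\sin k}{m},\,2L\mathbb Z\Big)\right]+o(1),}\tag{7}$$

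uniformly in all even $L\ge8$ and all $0\le t\le\tau m^3$. Physically, the quench creates wall pairs with density $1/(8m^2)$, and the two walls of a pair separate at speed $4\sin k/m$.

Equation (7) has two limits. For $L\to\infty$,

$$M(t)=e^{-\gamma t/m^3}+o(1),\qquad\gamma=\frac8\pi\int_{-1}^1\frac{1-x^2}{5+4x}\,dx=\frac{20-9\ln3}{4\pi}\approx0.805.\tag{8}$$

The interaction between walls affects this leading rate, since the noninteracting weight $(2/\pi)\sin^2k$ would give $8/(3\pi)$.

On a ring with $L=8\lambda m^2$, the distance in Eq. (7) averages to $L/2$ at large $t/m^3$. The limiting curve then saturates at

$$M_{\rm plateau}=e^{-L/8m^2}.\tag{9}$$

We will see that this equals the limiting weight of $|\mathbb Z_2\rangle$ on the ground-state doublet. The mechanism of Ref. [5] is thus quantitatively correct for $L\lesssim8m^2$, and it disappears in longer chains. The next three sections prove Eq. (7).

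***Reduction to Finitely Many Walls.*** We first show that it suffices to take $L\le\ell m^2$, with $\ell$ depending only on $\tau$. Split $S_1=S_e+S_o$ into its even and odd sites. The unitary $e^{\epsilon S_o}e^{\epsilon S_e}$ is a circuit of depth two. On the unconstrained spin space, it turns $H$ into the one-site term $mD$ plus finite-range terms of norm $O(\epsilon)$.

One-site terms do not enter the Lieb–Robinson velocity [16]. Deleting all terms farther than $d$ from a local observable therefore changes its evolution by at most $Ce^{C\epsilon t-cd}$. For large $\ell$, all rings with $L\ge\ell m^2/2$ have the same $M(t)$ up to $o(1)$. The right side of Eq. (7) is also independent of $L$ there.

For $L\le\ell m^2$ we take $N=6$. Dropping $R$ costs $t\|R\|=O(\epsilon)$. Conjugating $\hat M=L^{-1}\sum_i(-1)^i\sigma_i^z$ by $e^S$ changes it by $O(\epsilon)$.

The rotated initial state is close to a product state:

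$$\big\|e^S|\mathbb Z_2\rangle-e^{\epsilon S_e}|\mathbb Z_2\rangle\big\|\le\int_0^1dx\,\big\|(S-\epsilon S_e)e^{x\epsilon S_e}|\mathbb Z_2\rangle\big\|\le C\epsilon^3L=O(\epsilon).$$

Indeed, $\|S-\epsilon S_1\|\le C\epsilon^3L$. Also, a term of $S_o$ acts only if both neighboring even atoms have flipped, which has amplitude $O(\epsilon^2)$.

Let $\chi_p$ be the normalized equal superposition of all ways to flip $p$ even atoms of $|\mathbb Z_2\rangle$. The product state is a superposition of the $\chi_p$, in which $p$ is binomial with parameters $L/2$ and $\sin^2\epsilon$. Different $p$ do not interfere in $M(t)$, because $\hat M$ and $\tilde H-R$ commute with $D$.

To prove uniformity, it is enough to treat sequences along which $\epsilon^2L/2\to\lambda$. Then $p$ becomes Poisson with mean $\lambda$. The state $\chi_0$ is stationary, since at most six flips cannot connect the two Néel states when $L\ge8$. This settles $\lambda=0$.

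By Eq. (5), the space $D=0$ is separated from the rest of the spectrum by a gap of order $m$, while $\|R\|\to0$. The weight of $|\mathbb Z_2\rangle$ on the two lowest eigenstates therefore tends to $e^{-\lambda}$. This identifies Eq. (9) and saturates Eq. (3).

For $\lambda>0$, put $s=\epsilon t$ and pass to a subsequence with $s/L\to\alpha$. Equation (7) follows by summing over $p$, once we show that for each fixed $p$

$$\langle\chi_p|e^{is(K+\epsilon^2W)}\hat Me^{-is(K+\epsilon^2W)}|\chi_p\rangle\to\Big[1-2\int d\mu\ {\rm dist}(8\alpha\sin k,2\mathbb Z)\Big]^p.\tag{10}$$

In this sector $\|[K+\epsilon^2W,\hat M]\|\le Cp/L$, which settles $\alpha=0$. From now on $\alpha>0$.

***Bethe Wave Packets on the Ring.*** We sum Bethe waves over windings, in the spirit of the integral formulas for exclusion processes [17]. Let $n=2p$. A point $z\in\mathbb Z^n$ with distinct residues modulo $L$ defines the configuration

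$$\sigma^z_i=(-1)^i\prod_a(-1)^{\lfloor(z_a-i)/L\rfloor}.$$

If this configuration $\eta$ obeys the blockade, we call $z$ a lift of $\eta$. Its walls are at the positions $z_a$ modulo $L$, and

$$\hat M=G(z/L),\qquad G(X)=\int_0^1dx\prod_a(-1)^{\lfloor X_a-x\rfloor}.$$

The function $G$ is continuous. The lifts of $\eta$ form one orbit of the group $\mathcal G$ generated by permutations and by translations $L\mathbf j$ with $\sum_aj_a$ even. The hyperplanes $z_a-z_b\in L\mathbb Z$ cut space into chambers. In each chamber the blockade fixes the parity of every $z_a$, so the lifts there fill one coset of $2\mathbb Z^n$.

Let $I=(0,\pi/2)\setminus\{\pi/3\}$. For $q,q'\in I\cup(-I)$, the factor

$$\Theta(q,q')=-e^{i(q'-q)}\,\frac{1+e^{2iq}+e^{-2iq'}}{1+e^{-2iq}+e^{2iq'}}$$

is smooth, has modulus one, and satisfies $\Theta(q,q')\Theta(q',q)=1$. For a smooth $f$ with compact support in $((-I)\times I)^p$, define

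$$\Psi[f](\eta)=\sum_{z\ {\rm lifts}\ \eta}F(z),\qquad F(z)=\pi^{-p}\int d^nq\,A_z(q)f(q)e^{iq\cdot z},$$

$$A_z(q)=\prod_{a<b}\Theta(q_a,q_b)^{\lceil(z_a-z_b)/L\rceil}.$$

The amplitude $A_z$ depends only on the chamber. We claim that

$$K\Psi[f]=\Psi\Big[\sum_ae_0(q_a)f\Big],\qquad e_0(q)=-2\cos2q.\tag{11}$$

Allowed hops stay within a chamber, so the two sides can differ only through adjacent walls, $z_b\equiv z_a+1$. The interaction and the two forbidden hops of such a pair contribute

$$A_ze^{iq\cdot z}\left(1+e^{2iq_a}+e^{-2iq_b}\right).$$

The replacement $(z_a,z_b)\to(z_a+1,z_b-1)$ gives another lift of the same $\eta$, which contributes

$$A_ze^{iq\cdot z}\,\Theta(q_a,q_b)\,e^{i(q_a-q_b)}\left(1+e^{2iq_b}+e^{-2iq_a}\right).$$

The two terms cancel, which proves Eq. (11).

Now choose wave packets describing pairs born at positions $Lx_j$:

$$f_s(q)=\Big(\frac L{2\pi}\Big)^{p/2}u(q)\int d^px\,h(x)\exp\Big[-iLq\cdot\bar x-is\sum_ae(q_a)\Big].$$

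Here $\bar x=(x_1,x_1,\dots,x_p,x_p)$. The fixed smooth functions $h$ and $u$ have compact support in $\{0<x_1<\dots<x_p<1\}$ and $((-I)\times I)^p$, respectively. The real dispersion $e$ equals $e_0$ up to a smooth $O(\epsilon^2)$ term. These packets have three properties.

First, distant lifts are negligible. For $s=O(L)$ and $|z|$ above a large multiple of $L$, the phase of the $q$ integral, including $A_z$, has gradient at least $|z|/2$. Its higher derivatives are $O(|z|)$. Integration by parts gives $|F(z)|\le C_jL^{p/2}|z|^{-j}$ for every $j$. Only boundedly many chambers and lifts matter, and Parseval's identity gives $\|\Psi[f_s]\|\le C$.

Second, the positions follow classical trajectories. Freeze $A_z$ at its value in one chamber and absorb it into $u$. Summing over a coset of $2\mathbb Z^n$ gives

$$\sum_z|F(z)|^2e^{i\xi\cdot z/L}=\int d^nq\,\overline{f_s(q)}f_s(q-\xi/L)\to\int d^px\,d^p\kappa\,|h(x)u(\bar\kappa)|^2e^{i\xi\cdot X},\tag{12}$$

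where

$$\bar\kappa=(-\kappa_1,\kappa_1,\dots,-\kappa_p,\kappa_p),\qquad X_a=\bar x_a+4\alpha\sin2\bar\kappa_a.$$

The limit follows by rescaling each $q_{2j-1}+q_{2j}$ by $L$. By Lévy's continuity theorem, the distribution of $z/L$ converges to that of $X$. For $\alpha>0$ the limit gives no weight to chamber boundaries. In particular, configurations with two walls within any fixed distance have vanishing weight in $\Psi[f_s]$.

Third, different lifts do not interfere. An expectation value contains cross terms $\overline{F(z)}F(gz)$ with $1\neq g\in\mathcal G$. Let $\mathcal C_\alpha$ be the compact set of phase-space points $(X,\bar\kappa)$ in Eq. (12). The sets $\mathcal C_0$ and $g^{-1}\mathcal C_0$ are disjoint, because the $x_j$ are ordered in $(0,1)$ and the momenta have prescribed signs. Since $g$ commutes with free flight, $\mathcal C_\alpha$ and $g^{-1}\mathcal C_\alpha$ are also disjoint.

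Up to an arbitrarily small error, we may insert smooth cutoffs in $z/L$ supported on small patches inside the chambers. Over each patch, choose a smooth multiplier $a(q)$ equal to $1$ on the momenta of $\mathcal C_\alpha$ and to $0$ on those of $g^{-1}\mathcal C_\alpha$. Equation (12), applied to $(1-a)u$, shows that this multiplier changes $F(z)$ on the patch by $o(1)$ in norm. It commutes with the cutoff up to $O(1/L)$, so we can move it onto $F(gz)$. There it gives $o(1)$, again by Eq. (12). Approximating $G$ uniformly by smooth functions, we conclude that

$$\|\Psi[f_s]\|^2\to\int|hu|^2,\qquad\langle\Psi[f_s]|\hat M|\Psi[f_s]\rangle\to\int|hu|^2\,G(X).\tag{13}$$

***Matching to the PXP Dynamics.*** We must still include $W$ and the initial condition. When all walls are farther apart than its range, $W$ acts as a sum of single-wall hopping operators. Translation by one site exchanges odd and even walls, so all walls have the same dispersion $w(q)$. It is a real trigonometric polynomial whose coefficients are polynomials in $\epsilon$.

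Choose $e=e_0+\epsilon^2w$. Equation (11) gives

$$(i\partial_s-K-\epsilon^2W)\Psi[f_s]=\epsilon^2\Big(\Psi\Big[\sum_aw(q_a)f_s\Big]-W\Psi[f_s]\Big).$$

The bracket is bounded in norm and involves only configurations with two nearby walls. By the second property, it tends to zero at each fixed $s/L>0$. Since $\epsilon^2L$ is bounded, Duhamel's formula and dominated convergence yield

$$\big\|\Psi[f_s]-e^{-is(K+\epsilon^2W)}\Psi[f_0]\big\|\to0.\tag{14}$$

For the initial condition, take $u=\prod_j\zeta(-q_{2j-1})u_0(q_{2j})$, where $\zeta,u_0\in C_c^\infty(I)$ and $\zeta=1$ on the support of $u_0$. At $s=0$, integration over $q_{2j-1}+q_{2j}$ gives, for $|z|=O(L)$,

$$F(z)=\Big(\frac2{\pi L}\Big)^{p/2}\Big[h\Big(\frac{z_1}L,\frac{z_3}L,\dots\Big)\int d^p\kappa\,A_z(\bar\kappa)\prod_ju_0(\kappa_j)e^{i\kappa_j(z_{2j}-z_{2j-1})}+O(L^{-1})\Big].$$

Consider a configuration of $\chi_p$ with flipped sites $i_j$, where $i_j/L\to x_j$ and $0<x_1<\dots<x_p<1$. By the Riemann–Lebesgue lemma and the support of $h$, only the $2^p$ lifts with $\{z_{2j-1},z_{2j}\}=\{i_j-1,i_j\}$ survive. The two orderings of a pair combine into

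$$\Phi(\kappa)=\frac{e^{i\kappa}+\Theta(-\kappa,\kappa)e^{-i\kappa}}{\sqrt\pi}=\frac{4ie^{i\kappa}\sin2\kappa}{\sqrt\pi\,(1+2e^{2i\kappa})}.$$

With $k=2\kappa$, the measure $|\Phi|^2d\kappa$ is exactly Eq. (6). It has total mass one, because $\int_0^\pi\sin^2k\,dk/(5+4\cos k)=\pi/8$.

The nonzero amplitudes of $\chi_p$ equal $\binom{L/2}p^{-1/2}$. Dominated convergence therefore gives the first of the limits

$$\langle\chi_p|\Psi[f_0]\rangle\to\sqrt{p!}\int h\ \Big(\int u_0\Phi\Big)^p,\qquad\|\Psi[f_0]\|\to\|h\|_2\,\|u_0\|_2^p.$$

The second follows from Eq. (13) at $s=L$ with $e=e_0$, since that evolution is exactly unitary by Eq. (11).

Now let $h\to\sqrt{p!}$ on the simplex and $u_0\to\bar\Phi$, both in $L^2$. Both limits tend to one, so $\Psi[f_0]$ approximates $\chi_p$ in norm to any desired accuracy.

By Eqs. (13) and (14), the left side of Eq. (10) tends to the mean of $G(X)$. By symmetry we may take the $x_j$ independent and uniform, and the $k_j$ independent with law $\mu$. Pair $j$ covers an interval of length $8\alpha\sin k_j$. Its factor in $G$ is $(-1)^\nu$, where $\nu$ counts the integers in a uniformly shifted interval of that length. This factor averages to $1-2\,{\rm dist}(8\alpha\sin k_j,2\mathbb Z)$, which proves Eq. (10) and hence Eq. (7).

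***Residual Violation of Thermalization.*** The loss of Néel order does not make the state thermal. Consider the uniform part of the diagnostic of Ref. [5],

$$\delta\sigma_u=\frac1T\int_{t_0}^{t_0+T}\sigma_u(t)\,dt-\sigma^z_{\rm th}.$$

For all sufficiently large $m$, and all windows with $t_0\ge0$, $T\ge m^3$ and $t_0+T\le e^{cm}$,

$$\boxed{\limsup_{L\to\infty}\Big|\delta\sigma_u-\frac1{8m^4}\Big|\le C\,\frac{\sqrt{\ln m}}{m^5}.}\tag{15}$$

The reason is that $D$ and $K$ are almost conserved separately, and one temperature cannot match both.

To prove this, we work in the frame of Eq. (4) with $N=\lfloor c_0m\rfloor$. By Eq. (5), every state of zero energy satisfies

$$\langle D\rangle/L=\epsilon^2+O(\epsilon^4),\qquad\langle W\rangle/L=O(\epsilon^2).\tag{16}$$

Consider first the evolving state. We have $K|\mathbb Z_2\rangle=0$ and $\langle\mathbb Z_2|B^\dagger KB|\mathbb Z_2\rangle=L/2$. Expanding $e^{-S}Ke^S$ to second order gives, at $t=0$,

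$$\langle K\rangle/L=\epsilon^2/2+O(\epsilon^3).\tag{17}$$

The bound on $[D,R]$ keeps $\langle D\rangle/L$ constant to exponential accuracy for $t\le e^{cm}$, after reducing $c$. Energy conservation then does the same for $\langle K+\epsilon^2W\rangle/L$. By Eq. (16), Eq. (17) holds throughout the window.

Consider next the Gibbs state $\rho$. We compare it with $\varrho\propto y^D$, where $y\in(0,1)$ is chosen by continuity to make ${\rm Tr}\,\varrho\tilde H=0$. The state $\rho$ maximizes the entropy $\mathcal S$ at this energy, so the relative entropy obeys

$$\mathcal S(\rho\|\varrho)=\mathcal S(\varrho)-\mathcal S(\rho)+\big(\langle D\rangle_\rho-\langle D\rangle_\varrho\big)\ln\frac1y\le CL\epsilon^4\ln\frac1y.$$

The state $\varrho$ is classical. Give each wall a weight $y$ and each pair of adjacent walls an extra weight $x$. Decomposing configurations into blocks $eg\cdots g$ shows that the partition function grows as $\Lambda^L$, with

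$$\Lambda^2=1+\frac y{\Lambda-xy}.$$

Thus $\ln\Lambda=y/2+O(y^2)$ for bounded $x$. At $x=1$ the wall density is $y/\sqrt{4+y^2}$, so Eq. (16) gives $y=2\epsilon^2+O(\epsilon^4)$ at large $L$.

We apply the variational inequality $\langle O\rangle_\rho\le\mathcal S(\rho\|\varrho)+\ln{\rm Tr}\,\varrho e^O$ to the two parts of $K$. For $O=\sum_iP_{i-1}P_iP_{i+1}$, the last term is $O(y^2L)$. Hence $0\le\langle O\rangle_\rho\le CL\epsilon^4\ln m$.

For the hopping, take $O=\theta\sum'J_i$ with $|\theta|\le1$, where the sum runs over terms with disjoint four-site supports. Each $J_i$ is off-diagonal, and $J_i^2$ is a diagonal projector that requires a wall within its support. Therefore

$${\rm Tr}\,\varrho e^O={\rm Tr}\,\varrho\,{\prod}'\big[1+(\cosh\theta-1)J_i^2\big]\le{\rm Tr}\,\varrho\,(\cosh\theta)^D\le e^{CL(\epsilon^2\theta^2+\epsilon^4)}.$$

Choose $\theta=\pm\epsilon\sqrt{\ln m}$. Four such sums cover all but a bounded number of bonds, and so

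$$|\langle K\rangle_\rho|/L\le C\epsilon^3\sqrt{\ln m}.\tag{18}$$

Let $\delta[O]$ denote the time average of $\langle O\rangle/L$ minus its Gibbs value. Equations (17) and (18) give $\delta[K]=\epsilon^2/2+O(\epsilon^3\sqrt{\ln m})$. Equality of the energies gives $\delta[D]=-2\epsilon^2\delta[K]+O(\epsilon^6)$.

In this frame the physical magnetization is $-e^SDe^{-S}/L$. Since $\partial_mH=D$,

$$e^SDe^{-S}=\partial_m\tilde H-\big[(\partial_me^S)e^{-S},\tilde H\big].$$

The commutator has zero mean in $\rho$, and by Eq. (5) its time average is $O(\epsilon^2L/T)$. Using $\partial_m\epsilon=-2\epsilon^2$, we find

$$\delta\sigma_u=-(1-\epsilon^2)\,\delta[D]+2\epsilon^2\delta[K]+O(\epsilon^6+\epsilon^2/T)=2\epsilon^4+O(\epsilon^5\sqrt{\ln m}).$$

This is Eq. (15).

***Summary.*** We have studied the $\mathbb Z_2$ quench of the PXP model beyond finite sizes. At every $m\ge0$, the low-energy states carry exponentially small weight and cannot obstruct thermalization in a long chain. Deep in the ordered phase, the Néel order follows Eq. (7), which interpolates between the ground-state plateau of a short ring and the exponential decay of the infinite chain. With $L\to\infty$ and $t_0=T=\tau m^3$, the deviation studied in Ref. [5] is at most $e^{-\gamma\tau}+o(1)$ in magnitude. It can thus be made arbitrarily small far from $m_c$, and a small deviation does not by itself signal criticality. The state nevertheless remains nonthermal for exponentially long times, with a uniform deviation $1/(8m^4)$ that decreases with the field.

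Equations (7) and (15) are large-field results, and Eq. (7) covers times up to any fixed multiple of $m^3$. They do not decide whether the state thermalizes at $m_c$ or after the time $e^{cm}$, and they do not affect the tracking of scar states in Ref. [5]. The predicted dependence on $t/m^3$ and $L/m^2$ has no adjustable parameter and could be tested in simulators of Eq. (1).

---

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] H. Bernien *et al.*, Nature **551**, 579 (2017).

[3] C. J. Turner *et al.*, Nat. Phys. **14**, 745 (2018).

[4] P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).

[5] Z. Yao, L. Pan, S. Liu, and H. Zhai, Phys. Rev. B **105**, 125123 (2022), arXiv:2108.05113.

[6] H.-Y. Wang *et al.*, Phys. Rev. Lett. **131**, 050401 (2023), arXiv:2210.17032.

[7] A. Daniel *et al.*, Phys. Rev. B **107**, 235108 (2023), arXiv:2301.03631.

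[8] A. Hudomal *et al.*, arXiv:2512.23794.

[9] S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997).

[10] H. Rieger and F. Iglói, Phys. Rev. B **84**, 165117 (2011).

[11] P. Calabrese, F. H. L. Essler, and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011).

[12] M. Kormos and G. Zaránd, Phys. Rev. E **93**, 062101 (2016).

[13] A. Anshu, New J. Phys. **18**, 083011 (2016).

[14] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[15] F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042. For its appearance in a related Schrieffer–Wolff expansion, see D. K. Mark, C.-J. Lin, and O. I. Motrunich, arXiv:1911.11305.

[16] B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).

[17] C. A. Tracy and H. Widom, Commun. Math. Phys. **279**, 815 (2008); Z. Liu, A. Saenz, and D. Wang, Commun. Math. Phys. **379**, 261 (2020).
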